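\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\mult}{\operatorname{mult}}
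\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Growth of Rigid Representations via Schubert Calculus]{Growth of Rigid Representations and Flat Connections via Large-Rank Schubert Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the number of rigid $N$-dimensional representations of a fixed finitely presented group can grow with $N$. B\'ezout's theorem bounds this number by $\exp(O(N^2))$, and we show that the bound is attained. We give an explicit finitely presented group with at least $2^{N^2/200}$ inequivalent cohomologically rigid representations with dense image in $\SU(N)$, for every $N\ge 14$. The representations are indexed by the solutions of a Schubert problem with ten conditions, and they are counted by a tensor product multiplicity for a general linear group of rank proportional to $N$. As applications, we construct a closed hyperbolic $3$-manifold with $\exp(\Theta(N^2))$ nondegenerate irreducible flat $\SU(N)$ connections, and a finite-dimensional algebra with $\exp(\Theta(N^2))$ rigid indecomposable modules of dimension vector $(N,N,N)$.
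\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finitely presented group $G$ has a variety of representations in every dimension $N$ \cite{LM}. When the target is fixed and $G$ varies, such varieties can be essentially arbitrary \cite{KM}. Much less is known in the opposite regime, where $G$ is fixed and $N$ goes to infinity. The growth of the dimension of these varieties is studied in \cite{Rap}. Here we ask about the number of their components, and especially about the number of \emph{rigid} irreducible representations, which are isolated up to conjugation. When $G$ is the fundamental group of a $3$-manifold, this amounts to counting isolated flat connections of large rank. Sums over flat connections, and their large-$N$ limits, also occur in the physics of the 3d--3d correspondence \cite{EKSW,GK}.

Two unrelated arguments bound the number of rigid representations by $\exp(O(N^2))$. The \emph{algebraic argument} applies to every finitely presented group. A representation is a solution of a system of quadratic equations in $O(N^2)$ unknowns, so the theorems of B\'ezout and Milnor bound the number of components. The \emph{metric argument}, due to Wassermann \cite{Was} and to de la Harpe, Robertson and Valette \cite{HRV}, applies to groups with Kazhdan's property (T). Inequivalent irreducible unitary representations of such a group are uniformly separated, and one can compare volumes in a space of dimension $O(N^2)$.

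It is not clear that either bound should be sharp, since a fixed list of matrix relations is a very special system of equations. For finite groups with a uniform spectral gap, Wigderson asked whether the correct exponent is $N$ rather than $N^2$; see \cite{MW} and the discussion in \cite{Pis}. Jezernik \cite{Jez} has recently shown that in that setting the quadratic exponent is far from optimal. In the other direction, Pisier \cite{Pis} obtained the exponent $N^2$ in a variant of the problem concerning quantum expanders, with a group that depends on $N$. For a fixed group, the largest lower bounds that we know of have size $\exp(cN\log N)$. They come from representations of alternating groups, as in the finitely generated examples of Kassabov and Nikolov \cite{KN}.

We show that the algebraic bound is sharp, for one group and in all dimensions at once. The construction rests on the fact that multiplicities for $\GL_k$ are naturally of size $\exp(ck^2)$ when the highest weights have entries of order $k$. We realize such a multiplicity as a number of rigid representations of a group that does not depend on $k$.

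Our groups do not have property (T). We do not settle whether a single Kazhdan group can attain the metric bound.

\subsection{Summary of contributions}

Our first result determines the maximal number of rigid representations, up to the constant in the exponent, as a function of both the dimension and the size of the presentation.

\begin{thm}[Informal version of Theorem \ref{t:main} and Corollary \ref{c:sharp}]
There is a finitely presented group that has $\exp(\Theta(N^2))$ inequivalent rigid representations with dense image in $\SU(N)$. For all large $\ell$ and all $N\ge1$, the maximum over groups $G$ with a presentation of length at most $\ell$ of each of the following numbers is $\exp(\Theta(\ell N^2))$:
\begin{enumerate}
\item the number of rigid irreducible unitary representations of dimension $N$;
\item the number of connected components of $\Hom(G,\UU(N))$;
\item the number of irreducible components of $\Hom(G,\GL_N(\C))$.
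\end{enumerate}
\end{thm}

The group is obtained by adjoining twenty-one involutions to an $S$-arithmetic subgroup $\Gamma\subset\SU(2)$. The action of $\Gamma$ on binary forms of degree $N-1$ is rigid, and it pins down ten osculating flags. Commutation relations among the involutions then express a Schubert problem relative to these flags. The device of encoding incidences by commuting involutions was used in fixed dimension by Kapovich and Millson \cite{KM}. Since our flags cannot be moved into general position, we rely on the transversality theorem of Mukhin, Tarasov and Varchenko \cite{MTV}.

The same growth occurs in low-dimensional topology.

\begin{thm}[Informal version of Theorem \ref{t:manifold}]
There is a closed hyperbolic $3$-manifold that carries $\exp(\Theta(N^2))$ gauge equivalence classes of nondegenerate irreducible flat $\SU(N)$ connections.
\end{thm}

Theorem \ref{t:manifold} also gives lower bounds for the orthogonal and symplectic groups. Finally, Theorem \ref{t:algebra} is the corresponding statement for modules over a finite-dimensional algebra.

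\subsection{Organization of the paper}

Section \ref{s:prelim} records the upper bounds, states the results that we need from Schubert calculus, and introduces the group $\Gamma$.

In Section \ref{s:growth} we construct the representations, count them, and prove that they are rigid.

Sections \ref{s:manifold} and \ref{s:algebra} contain the applications to $3$-manifolds and to algebras.

Appendix \ref{s:appendix} gives a short proof of the cohomology vanishing for $\Gamma$ stated in Section \ref{s:prelim}.

\section{Preliminaries on rigidity and Schubert calculus}\label{s:prelim}

\subsection{Rigid representations: definitions and upper bounds}

If a group $G$ acts linearly on a vector space $E$, a \emph{cocycle} is a map $\xi:G\to E$ with $\xi(gh)=\xi(g)+g\,\xi(h)$. The space $H^1(G;E)$ consists of the cocycles modulo those of the form $g\mapsto ge-e$. The \emph{length} of a finite presentation is the number of generators plus the total number of letters in the relators.

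\begin{definition}
A representation $\rho:G\to\GL_N(\C)$ is \emph{rigid} if $H^1(G;\End(\C^N))=0$, where $G$ acts by conjugation through $\rho$. We write $r_N(G)$ for the number of equivalence classes of rigid irreducible unitary representations of dimension $N$. We write $b_N(G)$ for the number of connected components of $\Hom(G,\UU(N))$, and $i_N(G)$ for the number of irreducible components of $\Hom(G,\GL_N(\C))$.
\end{definition}

We will use Weil's theorem \cite{Weil}: if $G$ is finitely generated, $K$ is a Lie group with Lie algebra $\mathfrak k$, and $\rho:G\to K$ satisfies $H^1(G;\mathfrak k)=0$, then the conjugacy class of $\rho$ is open in $\Hom(G,K)$. The following bounds are standard.

\begin{prop}\label{p:upper}
If $G$ has a presentation of length $\ell$, then
\[
r_N(G)\le i_N(G)\le 4^{\ell N^2},\qquad r_N(G)\le b_N(G)\le 9^{\ell N^2}.
\]
\end{prop}

\begin{proof}
By Weil's theorem, the $\UU(N)$-orbit of a rigid unitary representation is a connected component, and the closure of its $\GL_N(\C)$-orbit is an irreducible component. Distinct open orbits give distinct components. This proves the two inequalities involving $r_N(G)$.

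Introduce one matrix for each generator, one for its inverse, and one for each nonempty initial segment of each relator. This identifies $\Hom(G,\GL_N(\C))$ with a subset of $\C^D$, $D\le2\ell N^2$, defined by equations of degree at most two. By B\'ezout's inequality \cite{Hei}, such a set has at most $2^D$ irreducible components. In the unitary case inverses are adjoints, so we get equations of degree at most two in $D=2\ell N^2$ real unknowns. By Milnor's bound \cite{Mil}, the solution set has at most $2\cdot3^{D-1}$ connected components.
\end{proof}

\subsection{Osculating flags and tensor product multiplicities}

Let $H_N$ be the space of complex binary forms of degree $N-1$. The group $\SU(2)$ acts irreducibly on $H_N$ by $(\pi_N(g)p)(x)=p(g^{-1}x)$, and we fix an invariant inner product. For $z\in\PP^1(\C)$, let $F_a(z)\subset H_N$ be the $a$-dimensional space of forms vanishing to order at least $N-a$ at $z$. Then $\pi_N(g)F_a(z)=F_a(gz)$.

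For a partition $\lambda$ with at most $k$ parts and $\lambda_1\le N-k$, the Schubert variety
\[
\Omega_\lambda(z)=\big\{V\in\Gr(k,H_N):\ \dim\big(V\cap F_{N-k+j-\lambda_j}(z)\big)\ge j\ \text{ for }1\le j\le k\big\}
\]
has codimension $|\lambda|$. We write $L_\lambda$ for the irreducible representation of $\GL_k(\C)$ with highest weight $\lambda$. The first part of the next theorem is the Pl\"ucker formula \cite{EH}, and the second is the theorem of Mukhin, Tarasov and Varchenko \cite{MTV}. Both are reviewed in \cite[\S1]{Sot}.

\begin{thm}\label{t:MTV}
Let $z_1,\dots,z_q$ be distinct points of $\PP^1(\R)$, and let $\lambda^1,\dots,\lambda^q$ be partitions as above.
\begin{enumerate}
\item If $\sum_i|\lambda^i|>k(N-k)$, then $\bigcap_i\Omega_{\lambda^i}(z_i)$ is empty.
\item If $\sum_i|\lambda^i|=k(N-k)$, then $\bigcap_i\Omega_{\lambda^i}(z_i)$ is a finite, transverse intersection. In particular, at each of its points the tangent spaces of the $q$ varieties have zero intersection. The number of points is the multiplicity of $\det^{N-k}$ in $L_{\lambda^1}\otimes\cdots\otimes L_{\lambda^q}$.
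\end{enumerate}
\end{thm}

We only need the case where $k=2n$ and $\lambda=(c^n)$ is a rectangle with $n$ rows of length $c<N-k$. Setting $F=F_{N-n-c}(z)$, we then have
\[
\Omega_{(c^n)}(z)=\{V:\dim(V\cap F)\ge n\},\qquad
\Omega_{((c+1)^{n+1})}(z)=\{V:\dim(V\cap F)\ge n+1\}.
\]
The first variety is a rank locus of the map $V\to H_N/F$. At a point where $\dim(V\cap F)=n$ it is smooth, with the usual tangent space of a determinantal variety:
\begin{equation}\label{e:tangent}
T_V\Omega_{(c^n)}(z)=\big\{\varphi\in\Hom(V,H_N/V):\ \varphi(V\cap F)\subset(F+V)/V\big\}.
\end{equation}

\subsection{A rigid dense subgroup of $\SU(2)$}

Define
\[
\Gamma=\left\{\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix}:\ \alpha,\beta\in\Z\big[\sqrt{-1},\tfrac1{15}\big],\ |\alpha|^2+|\beta|^2=1\right\}\subset\SU(2).
\]
This is the group of Hamilton quaternions of norm one over $\Z[1/15]$. The vanishing statement below is a special case of a theorem of Margulis on lattices of higher rank \cite[Chapter IX]{Mar}. We give a direct proof in Appendix \ref{s:appendix}.

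\begin{prop}\label{p:Gamma}
The group $\Gamma$ is finitely presented and dense in $\SU(2)$. For every finite-dimensional continuous representation $E$ of $\SU(2)$, we have $H^1(\Gamma;E)=0$.
\end{prop}

Let $\zeta=(3+4\sqrt{-1})/5$, which is not a root of unity. Consider the elements
\[
t=\begin{pmatrix}\zeta&0\\0&\bar\zeta\end{pmatrix},\qquad
s=\frac15\begin{pmatrix}3&4\\-4&3\end{pmatrix}
\]
of $\Gamma$, and for $1\le i\le10$ set
\begin{equation}\label{e:points}
t_i=s^its^{-i}\in\Gamma,\qquad z_i=s^i\cdot[1:0]\in\PP^1(\R).
\end{equation}
A nonzero power of $s$ has no real eigenvector, so the points $z_i$ are distinct. The element $t_i$ fixes $z_i$, so $\pi_N(t_i)$ preserves every $F_a(z_i)$. The eigenvalues of $\pi_N(t_i)$ are $\zeta^{N-1},\zeta^{N-3},\dots,\zeta^{1-N}$, and these are distinct.

\section{Large-$N$ growth of rigid representations}\label{s:growth}

Let $G_1$ be the group obtained from $\Gamma$ by adjoining generators $v$, $f_1,\dots,f_{10}$, $w_1,\dots,w_{10}$ and the relations
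\begin{equation}\label{e:relations}
v^2=f_i^2=w_i^2=1,\qquad [t_i,f_i]=[f_i,w_i]=[w_i,v]=1,\qquad 1\le i\le10.
\end{equation}
By Proposition \ref{p:Gamma}, $G_1$ has a finite presentation, whose length we denote by $\ell_0$. For $m\ge1$, let $G_m$ be obtained from $\Gamma$ by adjoining $m$ separate copies of these generators and relations. It has a presentation of length at most $m\ell_0$.

\begin{thm}\label{t:main}
For every $N\ge14$, the group $G_1$ has at least $2^{N^2/200}$ pairwise inequivalent rigid representations whose images are dense subgroups of $\SU(N)$. Moreover,
\[
r_N(G_m)\ge 2^{mN^2/200}\qquad\text{for all }m,N\ge1.
\]
\end{thm}

Taking $m=\lfloor\ell/\ell_0\rfloor\ge\ell/(2\ell_0)$ and applying Proposition \ref{p:upper}, we obtain matching bounds.

\begin{cor}\label{c:sharp}
Let $R(\ell,N)$ be the maximum of any one of $r_N(G)$, $b_N(G)$, $i_N(G)$ over all groups $G$ with a presentation of length at most $\ell$. For all $\ell\ge\ell_0$ and $N\ge1$,
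\[
\frac{\log2}{400\,\ell_0}\,\ell N^2\le\log R(\ell,N)\le(\log9)\,\ell N^2.
\]
\end{cor}

\begin{remark}
Killing $\Gamma$ and the $w_i$ maps $G_1$ onto a free product of eleven groups of order two. Thus $G_1$ also has representations that are not rigid, and it does not have property (T). We have not optimized the constant $1/200$.
\end{remark}

\subsection{A Schubert problem with many solutions}

Until the proof of Theorem \ref{t:main}, we fix $N\ge14$ and set
\[
n=2\lfloor N/14\rfloor,\qquad k=2n.
\]
Then $n\ge2$ and $7n\le N\le7n+13\le13.5\,n$, so that
\begin{equation}\label{e:nN}
n^2\ge N^2/200.
\end{equation}
Since $5n\le N-k\le15n$, we can choose integers $c_1,\dots,c_5\in[n,3n]$ with
\[
c_1+\dots+c_5=N-k.
\]
When $N$ is even we choose them all even, which is possible because $n$ is even. Set $c_{i+5}=c_i$ for $1\le i\le 5$. With the points $z_i$ of \eqref{e:points}, let $E_i=F_{N-n-c_i}(z_i)$, and define
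\[
\cS_N=\bigcap_{i=1}^{10}\Omega_{(c_i^n)}(z_i)=\big\{V\in\Gr(2n,H_N):\ \dim(V\cap E_i)\ge n\ \text{ for }1\le i\le10\big\}.
\]
The ten codimensions add up to $n\sum_{i=1}^{10}c_i=k(N-k)$. By Theorem \ref{t:MTV}(2), the intersection is finite and transverse. By Theorem \ref{t:MTV}(1), it becomes empty if any one rectangle is enlarged, so
\begin{equation}\label{e:exact}
\dim(V\cap E_i)=n\qquad\text{for all }V\in\cS_N,\ 1\le i\le10.
\end{equation}

We bound the size of $\cS_N$ by averaging. Similar arguments are used to find large Littlewood--Richardson coefficients in \cite{PPY}.

\begin{prop}\label{p:count}
We have $|\cS_N|\ge2^{n^2}$.
\end{prop}

\begin{proof}
Let $T=L_{(c_1^n)}\otimes\cdots\otimes L_{(c_5^n)}$. This is a polynomial representation of $\GL_k(\C)$ of degree $D=n(N-k)$. Write $\mult(\nu)$ for the multiplicity of $L_\nu$ in $T$. Since $k=2n$, we have $L_{(c^n)}\cong L_{(c^n)}^*\otimes\det^c$, and hence $T\cong T^*\otimes\det^{N-k}$. By Theorem \ref{t:MTV}(2), $|\cS_N|$ is the multiplicity of $\det^{N-k}$ in $T\otimes T$. Therefore
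\[
|\cS_N|=\dim\End_{\GL_k}(T)=\sum_{|\nu|=D}\mult(\nu)^2.
\]
The Cauchy identity gives
\[
\sum_{|\nu|=D}(\dim L_\nu)^2=\dim\operatorname{Sym}^D(\C^k\otimes\C^k)=\binom{D+k^2-1}{D}\le2^{D+4n^2}.
\]
Applying the Cauchy--Schwarz inequality to $\dim T=\sum_\nu\mult(\nu)\dim L_\nu$, we get
\begin{equation}\label{e:CS}
(\dim T)^2\le2^{D+4n^2}\,|\cS_N|.
\end{equation}

On the other hand, by Weyl's dimension formula,
\[
\dim L_{(c^n)}=\prod_{1\le a\le n<b\le2n}\Big(1+\frac{c}{b-a}\Big).
\]
The $n^2$ differences $b-a$ have mean $n$, and $x\mapsto\log(1+c/x)$ is convex on $(0,\infty)$. Thus $\dim L_{(c^n)}\ge(1+c/n)^{n^2}$. For $n\le c\le3n$, the number $y=1+c/n$ lies in $[2,4]$, where $y^2\ge2^y$. It follows that $(\dim L_{(c^n)})^2\ge2^{n^2+nc}$. Multiplying over the five factors yields $(\dim T)^2\ge2^{5n^2+D}$, and the claim follows from \eqref{e:CS}.
\end{proof}

\subsection{From transversality to rigidity}

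For a subspace $U\subset H_N$, let $P_U$ be the orthogonal projection onto $U$. Given $V\in\cS_N$, set $W_i=V\cap E_i$ and define
\begin{equation}\label{e:rho}
\begin{gathered}
\rho_V|_\Gamma=\pi_N,\qquad \rho_V(v)=1-2P_V,\qquad \rho_V(w_i)=1-2P_{W_i},\\
\rho_V(f_i)=(-1)^{\dim E_i}(1-2P_{E_i}).
\end{gathered}
\end{equation}
Orthogonal projections onto nested subspaces commute, and the unitary operator $\pi_N(t_i)$ preserves $E_i$. Hence the relations \eqref{e:relations} hold, and $\rho_V$ is a unitary representation of $G_1$.

All the operators in \eqref{e:rho} have determinant one. For $v$ and $w_i$ this holds because $\dim V=2n$ and $\dim W_i=n$ are even. The determinant of $\rho_V(f_i)$ is $(-1)^{(N+1)\dim E_i}$, and $\dim E_i$ is even whenever $N$ is even.

\begin{prop}\label{p:rigid}
Let $V\in\cS_N$, and let $G_1$ act on $\End(H_N)$ by conjugation through $\rho_V$. A cocycle $\xi:G_1\to\End(H_N)$ that vanishes on $\Gamma$ vanishes identically.
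\end{prop}

\begin{proof}
We work over $\C[\eps]/(\eps^2)$. The cocycle identity says that $\tilde\rho(g)=(1+\eps\,\xi(g))\rho_V(g)$ is a representation, and it agrees with $\pi_N$ on $\Gamma$. Abbreviate $P=P_V$, $Q_i=P_{W_i}$ and $R_i=P_{E_i}$. The involutions $\tilde\rho(v)$, $\tilde\rho(w_i)$, $\tilde\rho(f_i)$ are given by the formulas \eqref{e:rho}, with these projections replaced by idempotents
\[
\tilde P=P+\eps P',\qquad\tilde Q_i=Q_i+\eps Q_i',\qquad\tilde R_i=R_i+\eps R_i'.
\]
We must show that $P'$, $Q_i'$ and $R_i'$ vanish. If $A+\eps A'$ is any idempotent, then $A'=AA'+A'A$, and so
\begin{equation}\label{e:offdiag}
A'=(1-A)A'A+AA'(1-A).
\end{equation}

The relation $[t_i,f_i]=1$ shows that $R_i$ and $R_i'$ both commute with $\pi_N(t_i)$. This operator has distinct eigenvalues, so $R_i$ and $R_i'$ commute with each other. By \eqref{e:offdiag}, $R_i'=0$.

The relations $[w_i,v]=[f_i,w_i]=1$ show that $\tilde Q_i$ commutes with $\tilde P$ and with $R_i$. Hence
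\[
(1-\tilde P)\tilde Q_i=\tilde Q_i(1-\tilde P)\qquad\text{and}\qquad(1-R_i)\tilde Q_i=\tilde Q_i(1-R_i)
\]
are idempotents. They are multiples of $\eps$ because $W_i\subset V\cap E_i$, so they have square zero and must vanish. The coefficients of $\eps$ on the left-hand sides give
\begin{equation}\label{e:linear}
P'Q_i=(1-P)Q_i',\qquad(1-R_i)Q_i'=0.
\end{equation}
Taking adjoints of the coefficients of $\eps$ on the right-hand sides, we see that \eqref{e:linear} also holds with $P'$, $Q_i'$ replaced by $(P')^*$, $(Q_i')^*$.

Define $\varphi\in\Hom(V,H_N/V)$ by $\varphi(x)=P'x \bmod V$. For $x\in W_i$, the equations \eqref{e:linear} give
\[
P'x=Q_i'x-PQ_i'x\in E_i+V.
\]
By \eqref{e:tangent} and \eqref{e:exact}, $\varphi$ is tangent to all ten Schubert varieties at $V$. Transversality forces $\varphi=0$, that is, $(1-P)P'P=0$. The same argument for the adjoints gives $PP'(1-P)=0$. By \eqref{e:offdiag}, $P'=0$.

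Now \eqref{e:linear} says that the image of $Q_i'$ lies in $V\cap E_i=W_i$, so $(1-Q_i)Q_i'=0$. The same holds for $(Q_i')^*$, so $Q_i'(1-Q_i)=0$. By \eqref{e:offdiag} again, $Q_i'=0$.
\end{proof}

To identify the closure of the image, we use Dynkin's classification, in the form given in \cite[Theorem 11.6]{Katz}. A semisimple subalgebra of $\mathfrak{sl}_N(\C)$ that contains an irreducibly acting $\mathfrak{sl}_2$ is that $\mathfrak{sl}_2$, or $\mathfrak{so}_N$, $\mathfrak{sp}_N$ or $\mathfrak{sl}_N$, or $\mathfrak g_2$ when $N=7$. In particular, unless it is $\mathfrak{sl}_N$, it preserves a nondegenerate bilinear form.

\begin{lem}\label{l:dense}
For every $V\in\cS_N$, the group $\rho_V(G_1)$ is dense in $\SU(H_N)$.
\end{lem}

\begin{proof}
Let $\mathfrak h$ be the complexified Lie algebra of the closure. It contains $\pi_N(\mathfrak{sl}_2)$ because $\Gamma$ is dense in $\SU(2)$. It is reductive, irreducible and traceless, so it is semisimple. Suppose that $\mathfrak h\ne\mathfrak{sl}(H_N)$. Then $\mathfrak h$ preserves a nondegenerate bilinear form $B$. This form is $\mathfrak{sl}_2$-invariant, and hence unique up to scale. Since $\rho_V(f_1)$ normalizes $\mathfrak h$, it multiplies $B$ by a constant.

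Let $e_1,\dots,e_N$ be the eigenvectors of $\pi_N(t_1)$, ordered by weight so that $E_1$ is spanned by $e_1,\dots,e_a$, where $a=N-n-c_1$. Then $B(e_j,e_{N+1-j})\ne0$ for every $j$. We have $N/2<a<N$, because $N\ge6n+c_1>2(n+c_1)$. Thus $\rho_V(f_1)$ acts with opposite signs on $e_1$ and $e_N$, but with equal signs on $e_j$ and $e_{N+1-j}$ for $j=\lceil N/2\rceil$. It therefore does not multiply $B$ by a constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose first that $N\ge14$. A tuple $(V_1,\dots,V_m)\in\cS_N^m$ defines a representation of $G_m$, given by $\rho_{V_j}$ on the $j$th copy of the generators. Its restriction to $\Gamma$ is $\pi_N$, which is irreducible since $\Gamma$ is dense in $\SU(2)$.

By Schur's lemma, an intertwiner between two such representations is a scalar. The subspace $V_j$ is the $(-1)$-eigenspace of the $j$th copy of $v$, so distinct tuples give inequivalent representations.

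Let $\xi:G_m\to\End(H_N)$ be a cocycle. By Proposition \ref{p:Gamma}, we may subtract a coboundary and assume that $\xi$ vanishes on $\Gamma$. Proposition \ref{p:rigid}, applied to each copy of the generators, then gives $\xi=0$. So all of these representations are rigid. By Proposition \ref{p:count} and \eqref{e:nN}, there are at least $2^{mn^2}\ge2^{mN^2/200}$ of them. For $m=1$ they have dense image in $\SU(N)$ by Lemma \ref{l:dense}.

If $N\le13$, let $\Gamma$ act by $\pi_N$, send every copy of $f_i$ and $w_i$ to the identity, and send each copy of $v$ to $\pm1$. This gives $2^m\ge2^{mN^2/200}$ inequivalent irreducible unitary representations. If $g^2=1$ and $g$ acts by a scalar, then any cocycle satisfies $2\xi(g)=\xi(g^2)=0$. Rigidity therefore follows from Proposition \ref{p:Gamma}.
\end{proof}

\section{Flat connections on hyperbolic $3$-manifolds}\label{s:manifold}

The moduli space of flat $\SU(N)$ connections on a closed $3$-manifold $M$ is $\Hom(\pi_1M,\SU(N))/\SU(N)$. A flat connection is \emph{nondegenerate} if $H^1(M;\mathfrak{su}_N)=0$, with coefficients twisted by the holonomy. Such a connection is an isolated point of the moduli space.

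\begin{thm}\label{t:manifold}
There are a closed oriented hyperbolic rational homology $3$-sphere $M$ and a constant $C$ such that the following hold for every $N\ge14$.
\begin{enumerate}
\item The moduli space of flat $\SU(N)$ connections on $M$ has at least $2^{N^2/200}$ nondegenerate points with dense holonomy, and at most $e^{CN^2}$ connected components.
\item For each of the compact groups $K=\SO(2N)$, $\SO(2N+1)$ and $\Sp(N)$, the space $\Hom(\pi_1M,K)/K$ has at least $2^{N^2/200}$ isolated points.
\end{enumerate}
\end{thm}

We will pull back the representations of Theorem \ref{t:main} along a surjection from $\pi_1M$. The surjection must create no new deformations, in any dimension. The next proposition provides it. For finite groups, it amounts to the theorem of Cooper and Long \cite{CL} on free actions on rational homology spheres, which is also proved by Dehn surgery. The point here is that one surgery coefficient works for all orthogonal representations.

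\begin{prop}\label{p:surgery}
For every finitely presented group $G$, there are a closed oriented hyperbolic $3$-manifold $M$ and a surjection $\pi_1M\to G$ that induces an isomorphism $H^1(G;E)\to H^1(\pi_1M;E)$ for every finite-dimensional orthogonal representation $E$ of $G$.
\end{prop}

\begin{proof}
Write $G=\langle x_1,\dots,x_d\mid r_1,\dots,r_q\rangle$ with $d,q\ge1$. Let $Y$ be the connected sum of $d$ copies of $S^1\times S^2$, so that $\pi_1Y$ is free on the $x_i$. By the theorem of Myers \cite[Theorem 1.1]{Myers} and Thurston's hyperbolization theorem \cite{Thu}, every nonempty link in $Y$ is homotopic to a link whose complement is hyperbolic of finite volume. Choose such a link with $q$ components representing $r_1,\dots,r_q$, and let $X$ be its compact exterior.

Let $\mu_j,\lambda_j\in\pi_1X$ be a meridian and a longitude on the $j$th boundary torus. We orient $\mu_j$ so that $(\mu_j,\lambda_j)$ is a positive basis for the boundary orientation. The map $\iota:\pi_1X\to\pi_1Y$ is surjective, and its kernel is normally generated by the $\mu_j$. We choose the paths to the base point so that $\iota(\lambda_j)=r_j$. The kernel of the composite $\psi:\pi_1X\to G$ is then normally generated by the $\mu_j$ and $\lambda_j$.

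Let $M_p$ be obtained by Dehn filling $X$ along the slopes $\mu_j^p\lambda_j$. Then $\psi$ factors through $\pi_1M_p$. By Thurston's Dehn filling theorem \cite{Thu}, $M_p$ is hyperbolic for all large $p$.

Fix lifts $y_i\in\pi_1X$ of the $x_i$. There is a constant $C_0$ such that each $r_j(y_1,\dots,y_d)^{-1}\lambda_j$ is a product of at most $C_0$ conjugates of meridians and their inverses. We claim that for every orthogonal representation $E$ of $G$ and every cocycle $\xi:\pi_1X\to E$,
\begin{equation}\label{e:linking}
\Big|\sum_{j=1}^q\langle\xi(\mu_j),\xi(\lambda_j)\rangle\Big|\le qC_0\sum_{j=1}^q|\xi(\mu_j)|^2.
\end{equation}

To prove this, note first that $\ker\psi$ acts trivially on $E$. Any cocycle is therefore additive on $\ker\psi$ and satisfies
\begin{equation}\label{e:conj}
\xi(ghg^{-1})=\psi(g)\,\xi(h),\qquad g\in\pi_1X,\ h\in\ker\psi.
\end{equation}
Since $\pi_1Y$ is free, it has a cocycle $\eta$ with $\eta(x_i)=\xi(y_i)$. The cocycle $\xi'=\xi-\eta\circ\iota$ vanishes on the subgroup generated by the $y_i$, and $\xi'(\mu_j)=\xi(\mu_j)$. Because $G$ acts by isometries, \eqref{e:conj} applied to $\xi'$ gives
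\begin{equation}\label{e:longitude}
|\xi'(\lambda_j)|\le C_0\max_l|\xi(\mu_l)|.
\end{equation}
Represent the classes of $\xi$ and $\xi'$ by closed $1$-forms $\omega$ and $\omega'$ on $X$, with values in the flat bundle associated to $E$. The real $2$-form $\langle\omega\wedge\omega'\rangle$ is closed, so its integral over $\partial X$ vanishes. The flat bundle is trivial on each boundary torus, so we can evaluate this integral in terms of periods:
\[
\sum_{j=1}^q\Big(\langle\xi(\mu_j),\xi'(\lambda_j)\rangle-\langle\xi(\lambda_j),\xi'(\mu_j)\rangle\Big)=0.
\]
Together with $\xi'(\mu_j)=\xi(\mu_j)$ and \eqref{e:longitude}, this proves \eqref{e:linking}.

Now fix $p>qC_0$ such that $M=M_p$ is hyperbolic. This choice does not depend on $E$. Let $\xi$ be a cocycle of $\pi_1M$, regarded as a cocycle of $\pi_1X$. The filling relations give $\xi(\lambda_j)=-p\,\xi(\mu_j)$, so \eqref{e:linking} forces $\xi(\mu_j)=\xi(\lambda_j)=0$ for all $j$. By \eqref{e:conj}, $\xi$ vanishes on $\ker\psi$, and hence descends to $G$. Thus $G$ and $\pi_1M$ have the same cocycles, and they clearly have the same coboundaries.
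\end{proof}

\begin{proof}[Proof of Theorem \ref{t:manifold}]
Apply Proposition \ref{p:surgery} to $G=G_1\times Z$, where $Z$ is cyclic of order four. Since $Z$ is finite, for every orthogonal representation $E$ of $G$ we have
\begin{equation}\label{e:transfer}
H^1(M;E)=H^1(G;E)=H^1(G_1;E^Z).
\end{equation}
The group $G_1$ is generated by $\Gamma$ and elements of order two, so $H^1(G_1;\R)=0$. Thus $M$ is a rational homology sphere.

For (1), extend the representations $\rho_V$ trivially to $Z$ and pull them back to $\pi_1M$. They remain inequivalent and have dense image, and they are nondegenerate by \eqref{e:transfer}. Since $H_1(M;\Z)$ is finite, $\Hom(\pi_1M,\SU(N))$ is a union of components of $\Hom(\pi_1M,\UU(N))$. The upper bound follows from Proposition \ref{p:upper}.

For (2), use the standard inclusion $\UU(N)\subset K$, and extend $\rho_V$ by sending a generator of $Z$ to the scalar $\sqrt{-1}\in\UU(N)$. The centralizer of this element in $K$ is $\UU(N)$. Hence the extended representations are pairwise nonconjugate in $K$, and $\mathfrak k^Z=\mathfrak u_N$. By \eqref{e:transfer} we get $H^1(M;\mathfrak k)=H^1(G_1;\mathfrak u_N)=0$, so the corresponding points are isolated by Weil's theorem.
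\end{proof}

\section{Rigid modules over finite-dimensional algebras}\label{s:algebra}

A module $L$ over a finite-dimensional algebra $A$ is called \emph{rigid} if $\Ext_A^1(L,L)=0$. Its orbit in the variety of modules is then open, by Voigt's lemma. Over a path algebra without relations there is at most one rigid module of each dimension vector. Over any algebra, the modules with the stronger property of $\tau$-rigidity are determined by their $g$-vectors \cite[Theorem 5.5]{AIR}, so their number grows polynomially with the dimension. Rigid modules can be far more numerous.

\begin{thm}\label{t:algebra}
There is a finite-dimensional $\C$-algebra $A$ with three simple modules such that, for every $N\ge1$, at least $2^{N^2/200}$ pairwise nonisomorphic modules $L$ of dimension vector $(N,N,N)$ satisfy $\End_A(L)=\C$ and $\Ext^1_A(L,L)=0$. The variety of $A$-modules of this dimension vector has $\exp(\Theta(N^2))$ irreducible components.
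\end{thm}

\begin{proof}
We use the standard homogenization of a finitely presented algebra. As in the proof of Proposition \ref{p:upper}, the group algebra $\C[G_1]$ has generators $x_1,\dots,x_d$ and finitely many defining relations of the form
\[
\sum_{i,j=0}^d\gamma_{ij}\,x_ix_j=0,\qquad\text{where }x_0=1.
\]
Consider the quiver with vertices $1,2,3$, arrows $a_0,\dots,a_d$ from $1$ to $2$, and arrows $b_0,\dots,b_d$ from $2$ to $3$. Let $A$ be its path algebra modulo the relations $b_0a_i=b_ia_0$ and $\sum_{i,j}\gamma_{ij}\,b_ia_j=0$.

In a module where $a_0$ and $b_0$ are invertible, we can use these maps to identify the three vector spaces. The relations then say that $a_i=b_i$ and that these operators define an action of $\C[G_1]$. Such modules therefore form a full subcategory equivalent to the category of finite-dimensional representations of $G_1$. This subcategory is closed under extensions, so the equivalence preserves $\Hom$ and $\Ext^1$. Since $\Ext^1_{\C[G_1]}(\rho,\rho)=H^1(G_1;\End(\C^N))$, the first assertion follows from Theorem \ref{t:main}.

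The closures of the resulting open orbits are distinct irreducible components. The matching upper bound is B\'ezout's inequality, since the module variety is defined by quadratic equations in $2(d+1)N^2$ unknowns.
\end{proof}

\appendix

\section{Proof of Proposition \ref{p:Gamma}}\label{s:appendix}

We use Hodge theory on a product of trees, in the manner of Jordan and Livn\'e \cite{JL}. The Hamilton quaternions form a division algebra over $\Q$ that is definite over $\R$ and split at $3$ and $5$. Two standard facts follow \cite[Chapters 5 and 7]{PR}. By the compactness criterion for $S$-arithmetic groups, $\Gamma$ is a cocompact lattice in $\SL_2(\Q_3)\times\SL_2(\Q_5)$. By strong approximation, its projection to each factor is dense.

Let $\mathcal T_1$ and $\mathcal T_2$ be the Bruhat--Tits trees of the two factors, which are regular of degrees $4$ and $6$. Each factor preserves the bipartition of its tree and acts transitively on the edges, with open stabilizers. We orient all edges from even vertices to odd vertices. The group $\Gamma$ acts properly and cocompactly on the contractible complex $\mathcal T_1\times\mathcal T_2$, so it is finitely presented.

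The stabilizer $\Gamma_e$ of an edge $e$ of one tree acts properly and cocompactly on the other tree, so it contains a nonabelian free group. Every proper closed subgroup of $\SU(2)$ is virtually abelian. Hence $\Gamma_e$ is dense in $\SU(2)$, and so is $\Gamma$.

Give $E$ an invariant inner product. For $i,j\in\{0,1\}$, let $C^{i,j}$ be the finite-dimensional space of $\Gamma$-equivariant $E$-valued functions on pairs consisting of an $i$-cell of $\mathcal T_1$ and a $j$-cell of $\mathcal T_2$. Let $d_1$ and $d_2$ be the coboundary operators in the two variables. Since cell stabilizers are finite, the total complex with differential $d_1+(-1)^id_2$ computes $H^*(\Gamma;E)$.

We use the inner product
\[
\langle\alpha,\beta\rangle=\sum_\sigma|\Gamma_\sigma|^{-1}\langle\alpha(\sigma),\beta(\sigma)\rangle,
\]
where $\sigma$ runs over representatives of the orbits of cells. The adjoints $d_1^*$ and $d_2^*$ are then the usual boundary operators in the two variables, given by signed sums over the edges at a vertex. Operators acting in different variables commute, so the Laplacian of the total complex is
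\[
(d_1d_1^*+d_1^*d_1)+(d_2d_2^*+d_2^*d_2).
\]
It preserves each $C^{i,j}$, and its kernel is the common kernel of $d_1$, $d_1^*$, $d_2$ and $d_2^*$. It remains to show that this kernel meets $C^{1,0}$ and $C^{0,1}$ trivially. The two cases are symmetric.

Let $\alpha\in C^{1,0}$ be harmonic. Since $d_2\alpha=0$ and $\mathcal T_2$ is connected, $\alpha$ depends only on the edge $e$ of $\mathcal T_1$, and $\alpha(\gamma e)=\gamma\,\alpha(e)$ for $\gamma\in\Gamma$. The vector $\alpha(e)$ is fixed by the dense subgroup $\Gamma_e$, and therefore by all of $\SU(2)$. Thus $\alpha(\gamma e)=\alpha(e)$ for all $\gamma$. As $\Gamma$ is dense in $\SL_2(\Q_3)$, it is transitive on the edges of $\mathcal T_1$, so $\alpha$ is constant. All edges at an even vertex point away from it, so the equation $d_1^*\alpha=0$ at that vertex gives $\alpha=0$. Hence $H^1(\Gamma;E)=0$. \qed

\begin{thebibliography}{99}

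\bibitem{AIR} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem{CL} D. Cooper and D. D. Long, \emph{Free actions of finite groups on rational homology $3$-spheres}, Topology Appl. \textbf{101} (2000), 143--148.

\bibitem{EKSW} J. Eckhard, H. Kim, S. Sch\"afer-Nameki and B. Willett, \emph{Higher-form symmetries, Bethe vacua, and the 3d-3d correspondence}, arXiv:1910.14086.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem{GK} D. Gang and N. Kim, \emph{Large $N$ twisted partition functions in 3d-3d correspondence and holography}, arXiv:1808.02797.

\bibitem{HRV} P. de la Harpe, A. G. Robertson and A. Valette, \emph{On the spectrum of the sum of generators for a finitely generated group}, Israel J. Math. \textbf{81} (1993), 65--96.

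\bibitem{Hei} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

\bibitem{Jez} U. Jezernik, \emph{Representation and abelianization growth, particularly along expanding sequences}, arXiv:2610.37399.

\bibitem{JL} B. W. Jordan and R. Livn\'e, \emph{The Ramanujan property for regular cubical complexes}, Duke Math. J. \textbf{105} (2000), 85--103.

\bibitem{KM} M. Kapovich and J. J. Millson, \emph{On representation varieties of Artin groups, projective arrangements and the fundamental groups of smooth complex algebraic varieties}, Publ. Math. IH\'ES \textbf{88} (1998), 5--95.

\bibitem{KN} M. Kassabov and N. Nikolov, \emph{Cartesian products as profinite completions}, Int. Math. Res. Not. (2006), Art. ID 72947.

\bibitem{Katz} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud. 116, Princeton University Press, 1988.

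\bibitem{LM} A. Lubotzky and A. R. Magid, \emph{Varieties of representations of finitely generated groups}, Mem. Amer. Math. Soc. \textbf{58} (1985), no. 336.

\bibitem{Mar} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{MW} R. Meshulam and A. Wigderson, \emph{Expanders in group algebras}, Combinatorica \textbf{24} (2004), 659--680.

\bibitem{Mil} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15} (1964), 275--280.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. \textbf{22} (2009), 909--940.

\bibitem{Myers} R. Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

\bibitem{PPY} I. Pak, G. Panova and D. Yeliussizov, \emph{On the largest Kronecker and Littlewood--Richardson coefficients}, J. Combin. Theory Ser. A \textbf{165} (2019), 44--77.

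\bibitem{Pis} G. Pisier, \emph{Quantum expanders and growth of group representations}, arXiv:1503.07937.

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Rap} I. A. Rapinchuk, \emph{On the character varieties of finitely generated groups}, arXiv:1308.2692.

\bibitem{Sot} F. Sottile, \emph{Frontiers of reality in Schubert calculus}, Bull. Amer. Math. Soc. \textbf{47} (2010), 31--71.

\bibitem{Thu} W. P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\bibitem{Was} S. Wassermann, \emph{$C^*$-algebras associated with groups with Kazhdan's property T}, Ann. of Math. \textbf{134} (1991), 423--431.

\bibitem{Weil} A. Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. \textbf{80} (1964), 149--157.

\end{thebibliography}

\end{document}
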